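# The Folk Theorem When Hidden Actions Are Confounded with a Hidden State

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider discounted stochastic games in which players observe neither the state nor each other's actions, only a public signal. A deviation may generate exactly the same signal distribution as a change of state, so a deviator can manipulate her opponents' beliefs. We prove a folk theorem for such games, under full support and public randomization. Its identifiability condition asks that no pattern of deviations imitate one change of beliefs at all action profiles simultaneously. The condition can hold with four signals and arbitrarily many states, including in games where ex-post equilibria sustain no cooperation. This extends the folk theorem with imperfect public monitoring to serially correlated noise. We also show that full rank of the signal at every belief is not sufficient for a folk theorem. Finally, for two players and a signal with full rank across states and actions, we determine the limit of all sequential equilibrium payoffs, down to the minmax in private strategies.

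## 1 Introduction

In the cartel of Green and Porter (1984), a low price may be caused by weak demand or by secret overproduction. Fudenberg, Levine and Maskin (1994) showed that noisy monitoring need not prevent cooperation. If deviations can be statistically detected and attributed, patient players can attain any feasible and individually rational payoff. Their theorem takes the noise to be independent over time, whereas demand, productivity and quality are typically persistent.

**Confounding and belief manipulation.** With a persistent hidden state, a deviation does more than change the current signal. The other players misread that signal and draw a wrong conclusion about the state, while the deviator draws the right one. Later performance is then judged against a mistaken benchmark. Larger penalties do not obviously help, because they also increase the reward from distorting the benchmark.

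We address two questions.

1. Does the folk theorem survive when deviations are confounded with the state, even if no useful equilibrium is optimal in each state separately?
2. Can punishments use private information about the state, and so go below what public strategies can enforce?

### 1.1 Overview of the contributions

**A folk theorem with confounding.** Theorem 4.1(a) answers the first question positively. It characterizes the limit of pure-strategy equilibrium payoffs under Assumption 2.3, which can be checked by linear programming. The assumption does not require that payoffs can be estimated from the public signal. Theorem 4.1(b) adds mixed threats under a further rank condition.

**Random audits as instruments.** Occasionally a public lottery asks the players to play a uniformly random profile. The draw is independent of the state, and this lets us build penalties whose benchmark no strategy can move. Penalties are settled through an account of promised payoffs.

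**The minmax in private strategies.** Theorem 4.1(c) answers the second question for two players under full rank. The resulting threat can be strictly harsher than every public threat.

**A negative result.** One might expect the classical rank conditions to suffice if they hold at every belief. Proposition 4.2 shows that they do not.

| State | Actions | Folk theorem |
|---|---|---|
| None | Hidden | Fudenberg, Levine and Maskin (1994) |
| Observed | Hidden | Fudenberg and Yamamoto (2011); Hörner et al. (2011) |
| Hidden | Observed | Yamamoto (2019) |
| Hidden | Hidden | Yamamoto (2017), in ex-post equilibria |
| Hidden | Hidden and confounded with the state | Theorem 4.1(a), (b) |

### 1.2 Related works

**Hidden states.** The closest work is Yamamoto (2017), which proves a folk theorem with hidden states and hidden actions using ex-post equilibria. That approach goes back to Fudenberg and Yamamoto (2010), where the state is fixed. In the game of Section 5.1, ex-post equilibria yield only the minmax payoff, while our theorem yields the entire feasible and individually rational set. We do not claim that our hypotheses contain Yamamoto's in every game. Independence of the limit feasible set and minmax from the prior is a main theme of Yamamoto (2019). Lemma 2.2 proves the version needed here.

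**Signal jamming.** Belief manipulation drives the career concerns of Holmström (1999). Bhaskar and Mailath (2019) show that it can make incentives increasingly costly as a relationship lengthens.

**Techniques.** Self-generation is due to Abreu, Pearce and Stacchetti (1990), and enforcement along tangent hyperplanes to Fudenberg, Levine and Maskin (1994). We use the quantitative form for balls, in which a margin pays for curvature, following Balseiro, Gurkan and Sun (2019) and Blanchard and Jaillet (2024). Our pairwise condition adapts those of Kandori and Matsushima (1998). Rahman (2012) uses secret random recommendations for identification, whereas ours are public. The weighting of audits is that of Horvitz and Thompson (1952).

### 1.3 Organization of the paper

Section 2 gives the model and assumptions, and Section 3 the equilibrium construction. Section 4 states the main results, Section 5 gives examples, and Section 6 concludes. Proofs are in the Appendix.

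### 1.4 Notations

We write $\Delta(S)$ for the distributions on a finite set $S$, $e_i$ for coordinate vectors, and $B(v,r)$ for a closed Euclidean ball. Measures are row vectors and functions are column vectors, so $\mu f$ is the integral of $f$ against $\mu$.

## 2 Problem formulation and preliminaries

### 2.1 Model definitions

There are $n\ge2$ players. The state space $\Omega$, signal space $Y$ and action sets $A_i$ are finite, with $|A_i|\ge2$ and $A=\prod_iA_i$. The initial state has law $\mu_1$.

Each period opens with a public lottery with finitely many outcomes. Its law may depend on the public history and is specified together with the strategies. The players then choose $a_t\in A$, and $(y_t,\omega_{t+1})$ is drawn from $\pi(\cdot,\cdot\mid\omega_t,a_t)$. A player observes only the lotteries, the signals and her own actions. Her payoff is
$$U_i^\delta=(1-\delta)\,\mathbb E\sum_{t\ge1}\delta^{t-1}u_i(a_{it},y_t),\qquad u_i\in[0,1].$$
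We write $u(a,y)=(u_i(a_i,y))_i$. Payoffs in examples are understood up to rescaling.

Throughout we assume **full support**: $\pi(y,\omega'\mid\omega,a)\ge c$ for some $c\in(0,1/2]$. We set $\theta=1-c$.

A strategy is *public* if it depends only on past signals and lotteries. A pure strategy is equivalent to a public one, since the player's past actions can be recomputed from the public history.

**Fact 2.1.** *Every Nash equilibrium payoff is a sequential equilibrium payoff.*

### 2.2 Achievable payoff sets

We consider three classes of strategies: pure, public and, when $n=2$, unrestricted. For a given class, let $E(\delta)$ be the set of payoffs of Nash equilibria in that class. Deviations are always unrestricted. Let
$$m_i^\delta=\inf_{\sigma_{-i}}\sup_{s_i}U_i^\delta(s_i,\sigma_{-i}),$$
where the infimum is over lotteries and opponents' strategies in the class. We call such a choice a *plan*.

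**Lemma 2.2.** *The following limits as $\delta\to1$ exist and do not depend on the prior.*

1. *For a unit vector $\lambda$, $\sup_\sigma\lambda\cdot U^\delta(\sigma)\to k(\lambda)$. For each $\varepsilon>0$ there are $\ell$ and a pure profile with $\mathbb E\sum_{t\le\ell}\lambda\cdot u\ge\ell(k(\lambda)-\varepsilon)$ from every initial state.*
2. *In each class, $m_i^\delta\to m_i$. For each $\varepsilon>0$ there are $\ell$ and a plan in the class with $\mathbb E\sum_{t\le\ell}u_i\le\ell(m_i+\varepsilon)$ for every initial state and every strategy of player $i$.*

The limit set of feasible and individually rational payoffs for the class is
$$V^\star=\{v:\ \lambda\cdot v\le k(\lambda)\text{ for all unit }\lambda,\quad v_i\ge m_i\text{ for all }i\}.$$

### 2.3 Identifiability conditions

Let $q(\omega,a)\in\Delta(Y)$ be the law of the signal. We extend it linearly to signed measures on $\Omega$ and to mixed actions. Let $P_a$ be the state transition matrix under $a$. Put $\bar P=|A|^{-1}\sum_aP_a$, with stationary law $\nu$.

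Two sets describe beliefs.

- $K$ is the convex hull of $\mu_1$ and the conditional laws $\pi(y,\cdot\mid\omega,a)/q(\omega,a)(y)$. Every belief that a player ever holds about the current state lies in $K$.
- $D$ is the smallest subspace that contains the rows of all matrices $P_a-\bar P$ and satisfies $D\bar P\subseteq D$. Its elements have total mass zero. If actions do not affect the state transitions, then $D=\{0\}$.

Write elements of $\mathbb R^{A\times Y}$ as families of blocks indexed by $a\in A$. Define
$$G_i=\operatorname{conv}\{e_a\otimes(q(\mu,a_i',a_{-i})-q(\mu,a)):\ a\in A,\ a_i'\ne a_i,\ \mu\in K\},$$
$$\mathcal B=\{(q(\zeta,a))_{a\in A}:\ \zeta\in D\}.$$
The polytope $G_i$ collects the effects of player $i$'s deviations. The subspace $\mathcal B$ collects the effects of distorting the law of the state, with the same distortion in every block.

**Assumption 2.3 (instrumental identifiability).** For all $i\ne j$ and both signs, $\operatorname{conv}(G_i\cup\pm G_j)\cap\mathcal B=\emptyset$.

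With one state, this follows from pairwise full rank at all pure profiles. The next two assumptions are used only for mixed threats.

**Assumption 2.4.** For each $j$ and $a$, the vectors $q(\omega,a_j',a_{-j})-q(\omega,a)$, with $\omega\in\Omega$ and $a_j'\ne a_j$, are linearly independent.

**Assumption 2.5.** The vectors $q(\omega,a)$, with $(\omega,a)\in\Omega\times A$, are linearly independent.

Assumption 2.5 is generic when $|Y|\ge|\Omega||A|$. We work in three **settings**:

- **(a)** pure strategies, under Assumption 2.3;
- **(b)** public strategies, under Assumptions 2.3 and 2.4;
- **(c)** $n=2$ and unrestricted strategies, under Assumption 2.5.

The *baseline* of a function $x:A\times Y\to\mathbb R$ is $b_x(\omega)=\sum_aq(\omega,a)\,x(a,\cdot)$. We call $x$ a *test for $i$ with gap $g$* if $b_x$ is orthogonal to $D$ and to $\nu$, and
$$\big(q(\mu,a_i',a_{-i})-q(\mu,a)\big)\,x(a,\cdot)\ge g\qquad\text{for all }a,\ a_i'\ne a_i,\ \mu\in K.$$

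**Lemma 2.6.** *In each setting, every player has a test with gap 1. If a unit vector $\lambda$ has at least two nonzero coordinates, these tests can be chosen with $\sum_i\lambda_ix_i\equiv0$.*

The expected baseline of a test cannot be manipulated.

**Lemma 2.7.** *If $b\in\mathbb R^\Omega$ is orthogonal to $D$, then $\mathbb E\,b(\omega_t)=\mu\bar P^{t-1}b$ for every prior $\mu$ and every strategy profile. If also $\nu b=0$, this quantity is at most $2\theta^{t-1}\|b\|_\infty$ in absolute value.*

## 3 A generic equilibrium construction

**Promised payoffs.** Time is divided into blocks of $T$ periods. A *scheme* consists of a $T$-period strategy profile $\sigma$ and a *debit* $X\in\mathbb R^n$ that depends on the block's public history. The net payoffs and the normalized debit are
$$N_i=\sum_{t\le T}\delta^{t-1}u_i(a_{it},y_t)-X_i,\qquad\bar X=\frac{1-\delta}{1-\delta^T}X.$$
Fix $\beta_1,\dots,\beta_n\in\mathbb R^\Omega$ orthogonal to $D$. A scheme is *$\beta$-exact* if, for all $i$, all priors $\mu\in K$ and all strategies $s_i$,
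$$\mathbb E_{\mu,s_i,\sigma_{-i}}N_i\le\mathbb E_{\mu,\sigma}N_i=-\mu\beta_i.\tag{1}$$
A player's value may thus depend on her private belief, but it must do so in the same way in every scheme.

**Lemma 3.1.** *Let $v\in\mathbb R^n$ and $C\ge r>0$. Suppose that for each unit $\lambda$ there is a $\beta$-exact scheme satisfying, at every history,*
$$\lambda\cdot(\bar X-v)\ge2r,\qquad\|\bar X-v\|\le C.$$
*If $\delta^{-T}-1\le r^2/(4C^2)$, then each point of $B(v,r)-\xi$ is the payoff of a Nash equilibrium that concatenates these schemes. Here*
$$\xi_i=(1-\delta)\sum_{k\ge0}\delta^{kT}\mu_1\bar P^{kT}\beta_i.$$

**Audited periods.** Our schemes are built from periods of the following form. Fix a mixed profile $\alpha$, called the *prescription*, a function $\chi:Y\to\mathbb R^n$, tests $x=(x_i)_i$, and $\eta\in(0,1]$.

With probability $1-\eta$, the players are asked to play $\alpha$ and are charged $z=\chi(y)$. With probability $\eta$, the lottery announces an *audit* and a uniformly drawn profile $\tilde a$. The players are then asked to play $\tilde a$ and are charged
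$$z=u(\tilde a,y)+\frac{|A|}{\eta}\Big[(1-\eta)\,\alpha(\tilde a)\big(u(\tilde a,y)-\chi(y)\big)+x(\tilde a,y)\Big].\tag{2}$$
Charges are entries in the account, not monetary payments. Whenever player $i$ is asked to play a pure action $\tilde a_i$, we call $F_i=z_i-u_i(\tilde a_i,y)$ her *fee*.

**Lemma 3.2.** *If everyone complies, then $\mathbb E[u_i(a_i,y)-z_i\mid\omega]=-b_{x_i}(\omega)$, whatever $\alpha$ and $\chi$ are.*

*Suppose further that $|u_i(a_i,y)-\chi_i(y)|\le\Lambda$ on the support of $\alpha_i$, and that $x_i$ has gap $2(1-\eta)\Lambda+g$ with $g\ge0$. Then, at any belief in $K$, disobeying an audit raises player $i$'s expected fee by at least $g/\eta$.*

A deviator can therefore change future prescriptions, but this does not change her expected baseline.

**Schemes in every direction.** Let $T=\lceil(1-\delta)^{-1/2}\rceil$ and $L=\lceil T^{1/3}\rceil$. Fix tests $x_i^0$ with gap 1 and set
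$$\beta_i=L\sum_{t\le L}\delta^{t-1}\bar P^{t-1}b_{x_i^0}.\tag{3}$$
These vectors are orthogonal to $D$ because $D\bar P\subseteq D$, and they have norm $O(L)$ by Lemma 2.7. Define $h(-e_i)=-m_i$, and $h(\lambda)=k(\lambda)$ for all other unit vectors.

**Proposition 3.3.** *In each setting, for every unit $\lambda$ and $\varepsilon>0$ there is a constant $C$ with the following property. For all $\delta$ close to 1, there is a $\beta$-exact scheme in the strategy class of the setting with $\|\bar X\|\le C$ and $\lambda\cdot\bar X\ge h(\lambda)-\varepsilon$ at every history.*

## 4 Characterizations of the limit equilibrium payoffs

### 4.1 The folk theorem

**Theorem 4.1.** *Consider any of the settings (a), (b), (c), and suppose that $V^\star$ has nonempty interior. Every compact subset of the interior of $V^\star$ is contained in $E(\delta)$ for all $\delta$ close to 1. Moreover, $E(\delta)\to V^\star$ in Hausdorff distance.*

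The equilibria are exact and use no communication. By Fact 2.1, their payoffs are sequential equilibrium payoffs. In setting (c), $V^\star$ is the limit of the set of all Nash equilibrium payoffs, and hence of all sequential equilibrium payoffs.

### 4.2 Full rank at every belief is not sufficient

**Proposition 4.2.** *There is a game with two players, two states and full support that has the following properties. For every $\mu\in\Delta(\Omega)$, the vectors $q(\mu,a)$, $a\in A$, are linearly independent. The set $V^\star$ is the same in all three classes and has nonempty interior. Yet some point of $V^\star$ has a fixed neighborhood that contains no Nash equilibrium payoff for $\delta$ close to 1.*

In this game a first deviation is always detectable. However, a small deviation shifts the state enough to conceal a larger one in the next period, and the process feeds on itself.

## 5 Examples and special cases

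### 5.1 A partnership with persistent shocks

Two partners choose efforts $a_i\in\{0,1\}$. The state $(\omega_1,\omega_2)\in\{0,\dots,S\}^2$, with $S\ge1$, follows any Markov chain with positive prior and transitions. Given the current state, the next state is independent of actions and signals.

Outputs $y_1,y_2\in\{0,1\}$ are conditionally independent, with $\mathbb P(y_i=1)=p(\omega_i+a_i)$ and
$$0<p(0)<\dots<p(S)=p(S+1)<1.$$
Payoffs are $u_i=y_j-\rho a_i$, where $0<\rho<\min_i\mathbb E_\nu[p(\omega_i+1)-p(\omega_i)]$. Effort in one state looks exactly like shirking in the next higher state.

Here $D=\{0\}$ and every belief in $K$ has full support. The function $(1-2a_1)y_1\pm(1-2a_2)y_2$ is positive on $G_1\cup\pm G_2$, so Assumption 2.3 holds. In all three classes $m_i=\mathbb E_\nu\,p(\omega_j)$, and the condition on $\rho$ gives $V^\star$ an interior. Theorem 4.1(a) therefore yields the full folk theorem, with four signals for every $S$.

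For comparison, a public profile is an *ex-post equilibrium* if its continuation after every public history is a Nash equilibrium for every current state. In state $(S,S)$, effort is costly and affects neither the signal nor the next state. An ex-post equilibrium therefore never prescribes effort, at any discount factor.

### 5.2 States that adjust to actions

Suppose that $q(\omega,a)=f(\omega)+g(a)$, where the vectors $g(a)$ are affinely independent. For instance, let $\Omega=A$, and let the state move to the current action profile, be redrawn uniformly, or stay unchanged, with fixed positive probabilities. Let the signal be a full-rank noisy observation of the new state.

Assumption 2.3 then holds. Indeed, all blocks of an element of $\mathcal B$ are equal. Block $a$ of an element of $\operatorname{conv}(G_i\cup\pm G_j)$ is a combination of $g(a)$ and its unilateral deviations, with coefficients summing to zero. These coefficients are unique by affine independence.

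If all blocks agree, the coefficient of each $g(a')$ vanishes, as one sees in a block $a$ that differs from $a'$ in two coordinates. The weights of all deviations then vanish, which is impossible in a convex combination.

### 5.3 Private threats can be harsher

Let $\Omega=A_1=\{0,1\}$, and let player 2 choose two bits $(b,b')$. The next state equals $b'$ with probability $1-\epsilon$. The signal reports each of $\omega,a_1,b$ correctly with probability $1-\epsilon$, and reports $b'$ correctly with probability $1/2+\epsilon$. All errors are independent, so Assumption 2.5 holds for small $\epsilon>0$. Player 1 gets 0 if the reports of $b$ and $\omega$ agree and differ from $a_1$, and gets 1 otherwise.

Against a public plan, $b$ and $\omega$ are independent given her information. One of the events $b=\omega=0$ and $b=\omega=1$ then has probability at most $1/4$, so she secures $3/4-O(\epsilon)$.

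If player 2 instead draws $b'$ uniformly and uses it as his next $b$, she gets at most $1/2+O(\epsilon)$. The threat in Theorem 4.1(c) is thus strictly harsher than every public threat.

## 6 Conclusion and future work

Confounding between actions and a persistent state need not prevent cooperation. It is enough that public randomization over action profiles separates deviations from the distortions of the state that deviations can cause.

Three questions remain open. Assumption 2.3 is sufficient, and we do not claim that it is necessary. We have not treated the unrestricted minmax with three or more players. Finally, our proofs use full support in several places, and it would be useful to replace it by a weaker mixing condition.

# Appendix

We use one consequence of Birkhoff (1957). A matrix with entries in $[c,1]$ maps nonzero nonnegative vectors into a set of diameter at most $2\ln(1/c)$ in Hilbert's projective metric. It also contracts that metric by a factor of at most $(1-c)/(1+c)$.

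Bayesian updating multiplies a belief by the matrix $M_{a,y}=(\pi(y,\omega'\mid\omega,a))_{\omega,\omega'}$, or by a mixture of such matrices, and normalizes. So if two priors are updated by the same $k\ge1$ matrices, the posteriors $\mu,\mu'$ satisfy
$$\|\mu-\mu'\|_1\le C_0\theta^k,\qquad\max_\omega\left|\ln\frac{\mu(\omega)}{\mu'(\omega)}\right|\le C_0\theta^k.\tag{4}$$
Here $C_0\ge2$ depends only on $c$. The first bound also holds for $k=0$.

## A Proofs from Section 2

**Proof of Fact 2.1.** The argument is standard. By full support, Bayes' rule determines player $i$'s beliefs at all her private histories from the others' strategies. These beliefs are limits of those induced by vanishing trembles.

Replace her strategy by an optimal continuation at the histories that her own equilibrium strategy excludes. At the other histories it is already optimal. Her opponents give the modified histories probability zero whatever they do, so their incentives and the outcome are unchanged. ∎

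**Proof of Lemma 2.2.** We begin with part 2. Define
$$m=\inf_\ell\ \inf_{\text{plans}}\ \max_{\omega,s_i}\ \frac1\ell\,\mathbb E_\omega\sum_{t\le\ell}u_i.$$
The required $\ell$-period plans exist by definition. Repeating them gives $\limsup m_i^\delta\le m$. It remains to prove the reverse inequality.

*Step 1: a best case for the opponents.* Fix $\delta$, and let $\underline m$ be the infimum of $\sup_{s_i}U_i^\delta$ over all priors and plans. In the unrestricted class, we also let the opponent observe the initial state in this infimum. Then $\underline m\le m_i^\delta$. Choose a prior $\mu$ and a plan $\tau$ that attain $\underline m$ within $1-\delta$.

Fix $s_i$, and let $\mathcal F_t$ be player $i$'s information after $t$ periods. Put
$$S_t=\sum_{k\le t}\delta^{k-1}\big(u_i(a_{ik},y_k)-\underline m\big).$$
This is $\mathcal F_t$-measurable, and $|S_t|\le t$. Let $R_t$ be the supremum of $\mathbb E[S_\infty-S_t\mid\mathcal F_t]$ over her continuation strategies.

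Her continuation problem is among those in the definition of $\underline m$, so $R_t\ge0$. In the unrestricted class this uses $n=2$: given $\mathcal F_t$, an opponent who is told $\omega_{t+1}$ can sample his own past actions. The choice of $(\mu,\tau)$ gives $\mathbb E[S_t+R_t]\le1$. Hence, for $t'\ge t$,
$$\mathbb E R_t\le1+t,\qquad\mathbb E[S_{t'}-S_t\mid\mathcal F_t]\le R_t.$$

*Step 2: changing the initial state.* Let $\mathbb Q$ be the law of play when the true initial state is $\omega$. If $\tau$ needs an initial state, it receives a fictitious one drawn from $\mu$. Only the conditional law of $(y_1,\omega_2)$ changes. The density $Z_t$ of $\mathbb Q$ on $\mathcal F_t$ is therefore a martingale with values in $[0,1/c]$. For $t'>t\ge1$,
$$\begin{aligned}\mathbb E_{\mathbb Q}S_{t'}&=\mathbb E[(Z_{t'}-Z_t)S_{t'}]+\mathbb E[Z_tS_t]+\mathbb E[Z_t(S_{t'}-S_t)]\\&\le t'\,\mathbb E|Z_{t'}-Z_t|+3t/c.\end{aligned}$$

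Fix an integer $p\ge2$ and let $t_k=p^k$. Orthogonality of martingale increments gives $\sum_{k=1}^p\mathbb E|Z_{t_k}-Z_{t_{k-1}}|\le\sqrt p/c$. Removing the discounting changes $S_t$ by at most $t^2(1-\delta)$. With $\varepsilon'=4/(c\sqrt p)+p^p(1-\delta)$, we obtain
$$\sum_{k=1}^p\frac1{t_k}\,\mathbb E_{\mathbb Q}\sum_{t\le t_k}(u_i-\underline m-\varepsilon')\le0\qquad\text{for all }\omega,\ s_i.\tag{5}$$

*Step 3: random restarts.* Let the opponents run $\tau$ in episodes, with a fresh fictitious state each time if one is needed. An episode has length $t_k$, $1\le k\le p$, with probability proportional to $1/t_k$. The lottery announces only that an episode has ended, so player $i$'s behavior within it cannot depend on its eventual length.

By (5), each episode contributes a nonpositive conditional expectation to $\sum_t(u_i-\underline m-\varepsilon')$. Episodes have bounded length and this plan belongs to the class, so $m\le\underline m+\varepsilon'$. Letting $\delta\to1$ and then $p\to\infty$ proves part 2.

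For part 1, every profile is a mixture of pure profiles, so the supremum may be taken over pure public profiles. Apply the argument above to a fictitious player with one action, whose opponents are all $n$ players using pure public strategies. Give her the payoff $(\sqrt n-\lambda\cdot u)/(2\sqrt n)$, which she can compute from the public history. ∎

**Proof of Lemma 2.6.** Assumption 2.5 implies Assumption 2.3. To see this, choose $\varphi(a,\cdot)$ so that, in every state, its mean is 0 under $a$, 1 under deviations of $i$, and $\pm1$ under deviations of $j$. Then $\varphi$ vanishes on $\mathcal B$ and equals 1 on $G_i\cup\pm G_j$.

Under Assumption 2.3, fix $i\ne j$ and a sign $s$. Strict separation gives $\varphi\perp\mathcal B$ with $\varphi\ge1$ on $G_i\cup sG_j$. The condition $\varphi\perp\mathcal B$ says that $b_\varphi\perp D$. Subtracting a constant preserves these properties and gives $\nu b_\varphi=0$. Thus $\varphi$ and $s\varphi$ are tests with gap 1 for $i$ and $j$ respectively.

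If $\lambda_i\lambda_j\ne0$, take $s=-\operatorname{sign}(\lambda_i\lambda_j)$. Assign $\varphi/|\lambda_i|$ to $i$ and $s\varphi/|\lambda_j|$ to $j$. Their $\lambda$-weighted sum is zero. Add these assignments over all pairs in the support of $\lambda$, and give every other player any test with gap 1. ∎

**Proof of Lemma 2.7.** The law $p_t$ of $\omega_t$ satisfies
$$p_{t+1}=p_t\bar P+\mathbb E\big[(P_{a_t}-\bar P)(\omega_t,\cdot)\big].$$
By induction, $p_t-\mu\bar P^{t-1}\in D$. The second claim follows from $\|\mu\bar P^{t-1}-\nu\|_1\le2\theta^{t-1}$. ∎

## B Proofs from Section 3

### B.1 The account and the audits

**Proof of Lemma 3.1.** Let $\gamma=\delta^{-T}-1$ and start from any $w_0\in B(v,r)$. At the beginning of block $k$, write $w_k=v+\rho\lambda$ with $\|\lambda\|=1$ and $0\le\rho\le r$. Play the scheme for $\lambda$ and set
$$w_{k+1}=\delta^{-T}\big(w_k-(1-\delta)X^{(k)}\big)=w_k+\gamma\big(w_k-\bar X^{(k)}\big).$$
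We have $\lambda\cdot(\bar X^{(k)}-w_k)\ge r$ and $\|\bar X^{(k)}-w_k\|\le2C$. Therefore
$$\|w_{k+1}-v\|^2\le\rho^2-2\gamma\rho r+4\gamma^2C^2\le\rho^2-2\gamma\rho r+\gamma r^2.$$
The last expression is convex in $\rho$ and is at most $r^2$ at $\rho=0$ and $\rho=r$. So the account stays in the ball along every history.

Telescoping gives $(1-\delta)\sum_k\delta^{kT}X^{(k)}=w_0$. Under any strategy of player $i$, it follows that
$$U_i^\delta=w_{0,i}+(1-\delta)\sum_k\delta^{kT}\,\mathbb EN_i^{(k)}.$$
At the start of a block her belief lies in $K$, and the others' play depends on earlier blocks only through $w_k$. By (1) and Lemma 2.7,
$$\mathbb EN_i^{(k)}\le-\mathbb E\beta_i(\omega_{kT+1})=-\mu_1\bar P^{kT}\beta_i,$$
with equality if she complies. Compliance is therefore optimal and yields $w_{0,i}-\xi_i$. ∎

**Proof of Lemma 3.2.** The event of no audit contributes
$$(1-\eta)\sum_a\alpha(a)\,q(\omega,a)\big(u_i(a_i,\cdot)-\chi_i\big)$$
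to the expectation. An audit of $a$ has probability $\eta/|A|$. By (2), it cancels the $a$-th term and contributes a further $-q(\omega,a)x_i(a,\cdot)$. Summing over $a$ proves the first claim.

For the second, disobedience changes the mean of the first term in the bracket of (2) by at most $2(1-\eta)\Lambda$. It raises the mean of the second term by at least the gap. ∎

### B.2 Proof of Proposition 3.3 in settings (a) and (b)

It suffices to prove the bound with $6\sqrt n\,\varepsilon$ in place of $\varepsilon$, for $\varepsilon<1$. Asymptotic notation refers to $\delta\to1$ with all other parameters fixed. We use
$$T(1-\delta)\to0,\qquad L^2=o(T),\qquad T\theta^L\to0,$$
and we assume that $\delta^T\ge1/2$ and $L\ge|\Omega|$.

**Step 1: supportable prescriptions.** Call $\alpha_{-i}$ *supportable* if for every $a_i$ there are functions $\phi$ and $\chi_j$, $j\ne i$, on $Y$ such that, at every belief in $K$:

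- any deviation of $i$ from $(a_i,\alpha_{-i})$ raises the mean of $\phi$ by at least 1;
- against the rest of $(a_i,\alpha_{-i})$, every action in the support of $\alpha_j$ maximizes the mean of $u_j-\chi_j$.

Pure profiles are supportable, with $\phi=x_i^0(a,\cdot)$ and $\chi_j=u_j(a_j,\cdot)+x_j^0(a,\cdot)$.

Under Assumption 2.4, supportable profiles are dense. For each $a_i$ and each player, consider the vectors of that assumption with the other players' actions drawn from $(a_i,\alpha_{-i})$. Their Gram determinant is a polynomial in $\alpha_{-i}$ that is nonzero at pure profiles. On a dense set, all these determinants are nonzero. There we may prescribe the effect of each deviation on the mean of a function of $y$, state by state. This gives $\phi$, and gives functions $\chi_j$ that make all actions of $j$ equally good.

If $\lambda=-e_i$, take an $\ell$-period plan $\tau$ from Lemma 2.2(2). It uses finitely many prescriptions. After a small perturbation in setting (b), they are all supportable and the guarantee is $\ell(m_i+2\varepsilon)$. For every other $\lambda$, take $\ell$ from Lemma 2.2(1).

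**Step 2: play within the block.** In the *opening phase* $t\le L$, every period is an audit, with $\eta=1$ and tests $Lx^0$. In the *main phase* $t>L$, the audit probability is a constant $\eta\le\varepsilon/\ell$.

Players with $\lambda_i\ne0$ will always be asked to play pure actions $\tilde a_{it}$. Let $\varsigma=-1$ if $\lambda$ is of the form $-e_i$, and $\varsigma=1$ otherwise. Put
$$g_t=\varsigma\sum_{i:\lambda_i\ne0}\lambda_iu_i(\tilde a_{it},y_t),\qquad\Gamma=\sum_{t=L+1}^T\delta^{t-1}g_t.$$

Consider a controller who observes the public history, assumes compliance, and chooses prescriptions to maximize $\mathbb E\Gamma$, taking the audits as given.

- If $\varsigma=1$, he chooses a pure profile.
- If $\lambda=-e_i$, he chooses a pure action for $i$. The other prescriptions follow $\tau$, which is restarted every $\ell$ periods and is fed all realized signals.

Let $J_t(\mu)$ be his value from period $t$ on when $\omega_t$ has law $\mu$, with $J_{T+1}=0$. When $\lambda=-e_i$, it also depends on the history since the last restart, which we suppress. It is a maximum of linear functions of $\mu$ whose coefficients are bounded by $\sqrt n\,T$.

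Let $\hat\mu_t$ be the belief obtained by starting the block from $\nu$ and updating as if everyone complied. It depends only on the public history. The profile $\sigma$ follows the controller's optimal choice at $\hat\mu_t$. Write $J=J_{L+1}(\hat\mu_{L+1})$.

A cycle of $\ell$ periods contains an audit with probability at most $\varepsilon$. The guarantees of Step 1 hold from every state. Applying them cycle by cycle gives
$$\varsigma J\ge T\big(h(\lambda)-4\sqrt n\,\varepsilon\big)-o(T)\qquad\text{at every history}.\tag{6}$$

We also need the following bound, which uses a standard convexity argument for partially observed control:
$$\text{for each }t,\text{ any two values of }J_t\text{ differ by at most }H:=4\sqrt n\,\ell/c.\tag{7}$$
To prove it, shift $g_t$ by a constant so that it lies in $[0,2\sqrt n]$. Let $t$ begin a cycle, and put $\bar J=\max_\mu J_t(\mu)$. All posteriors have entries at least $c$, and $J_{t+\ell}\le J_t$, where $J_{t+\ell}=0$ beyond the block. Hence some $\mu^\circ$ with entries at least $c$ has $J_t(\mu^\circ)\ge\bar J-2\sqrt n\,\ell$.

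For any $\mu$, write $\mu^\circ=c\mu+(1-c)\mu'$ with $\mu'\in\Delta(\Omega)$. Convexity gives $\bar J-J_t(\mu)\le2\sqrt n\,\ell/c$. At other dates, the remainder of the current cycle adds at most $2\sqrt n\,\ell$. This proves (7).

**Step 3: charges.** We specify $\chi$ and $x$ in the main phase. The tests $x$ are the same in all its periods.

*Case A: $\lambda$ has at least two nonzero coordinates.* Take $\eta=\varepsilon/\ell$ and the balanced tests $x'$ of Lemma 2.6. For the prescription $a$, set
$$\chi=u(a,\cdot)+Mx'(a,\cdot),\qquad x=M(1+2\|x'\|_\infty)\,x',$$
where $M$ is chosen in Step 4. Each act of disobedience raises the expected fee by at least $M$. Moreover, $\lambda\cdot F=0$ at every history.

*Case B: $\lambda=\pm e_i$.* The prescription $(a_i,\alpha_{-i})$ is supportable. Let $\Lambda$ bound the finitely many functions $\phi$ that occur, and set
$$\chi_i=u_i(a_i,\cdot)+\kappa\phi,\qquad x_i=\kappa(1+2\Lambda)\,x_i^0.$$
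Disobedience raises player $i$'s expected fee by at least $\kappa$ outside audits, and by at least $\kappa/\eta$ in audits.

There is a constant $\Lambda'$, independent of $\kappa$ and $\eta$, such that $|F_i|\le\kappa\Lambda'$ outside audits and $|F_i|\le\kappa\Lambda'/\eta$ in audits. Add to her charge the term
$$\lambda_i\kappa\Lambda'\big(\mathbf 1_{\text{audit}}/\eta-1\big).$$
It has mean zero and depends only on the lottery, so it does not affect incentives. After this addition, $\lambda_iF_i\ge-2\kappa\Lambda'$ at every history. Choose $\kappa\le1$ with $2\kappa\Lambda'\le\varepsilon$, and then
$$\eta=\min\{\varepsilon/\ell,\ \kappa/(2H+4)\}.$$

For $j\ne i$, take $\chi_j$ from Step 1. Let $x_j$ be a multiple of $x_j^0$ large enough that disobeying an audit raises the expected fee by at least 1.

In both cases, the provisional debit is
$$X=\sum_{t\le T}\delta^{t-1}z_t-\varsigma\lambda\,(\Gamma-J).\tag{8}$$
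Then $\|X\|=O(T)$. The opening charges total $O(L^2)$, so (6) gives
$$\lambda\cdot X=\varsigma J+\sum_{t>L}\delta^{t-1}\sum_{i:\lambda_i\ne0}\lambda_iF_{it}+O(L^2)\ge T\big(h(\lambda)-5\sqrt n\,\varepsilon\big)-o(T).\tag{9}$$

**Step 4: incentives.** Say that a player *disobeys* when her action is outside the requested support. We claim that, for $\delta$ close to 1, every $\mu\in K$ and every strategy $s_i$,
$$\mathbb E_{\mu,s_i,\sigma_{-i}}N_i\le\mathbb E_{\mu,\sigma}N_i-\mathbb P(i\text{ disobeys in the opening phase}).\tag{10}$$
We may assume that $s_i$ is pure. Let $\mu_t\in K$ now denote her actual belief in period $t$ of the block. By (8),
$$N_i=\sum_{t\le T}\delta^{t-1}\big(u_i(a_{it},y_t)-z_{it}\big)+\varsigma\lambda_i(\Gamma-J).$$

By Lemma 3.2, the conditional mean of $u_i-z_{it}$ equals minus the expected baseline, less a loss that is zero when she complies. By Lemma 2.7, the expected sum of the baselines does not depend on $s_i$. Disobedience raises $u_i(a_{it},y_t)-u_i(\tilde a_{it},y_t)$ by at most 1, so each act of disobedience in the opening phase causes a loss of at least $L-1$.

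*Players with $\lambda_i=0$.* Their losses in the main phase are nonnegative by Step 3, provided $M\ge1$. Hence (10) holds.

*Case A, with $\lambda_i\ne0$.* Write $\Gamma-J=\sum_{t>L}d_t$, where
$$d_t=\delta^{t-1}g_t+J_{t+1}(\hat\mu_{t+1})-J_t(\hat\mu_t).$$
Given the public history, $d_t$ has mean zero if the state has law $\hat\mu_t$ and everyone complies. Together with (7), this gives $|d_t|\le H':=H+2\sqrt n$. Conditional on her information before period $t$, the mean of $d_t$ is therefore at most
$$H'\|\mu_t-\hat\mu_t\|_1+2H'\,\mathbb P(\text{she disobeys at }t\mid\text{her information})\tag{11}$$
in absolute value.

Let $t_0$ be the first period in which $s_i$ calls for disobedience, and let $R$ be the number of her acts of disobedience. The terms with $t<t_0$ have the same expectation under $s_i$ and under compliance. The expectations of the terms with $t=t_0$ differ by at most $2H'\mathbb P(t_0\le T)$.

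For $t>t_0$, we use (11). By (4), $\|\mu_t-\hat\mu_t\|_1\le C_0\theta^k$ if she complied in the preceding $k$ periods. Hence $\sum_{t>t_0}\|\mu_t-\hat\mu_t\|_1$ is at most $C_0R/c$ under $s_i$, and at most $C_0/c$ under compliance.

Since $\mathbb P(t_0\le T)\le\mathbb ER$, the deviation changes $\mathbb E(\Gamma-J)$ by at most $C_1\mathbb ER$, where $C_1=H'(4+2C_0/c)$. This constant does not depend on $M$ or $\delta$. Take $M=2C_1+3$. Once $L\ge M$, each act of disobedience has a discounted loss of at least $C_1+1$, which proves (10).

*Case B, player $i$.* Let $f_t$ be the increase in her conditional expected fee caused by disobedience at $t$. Put
$$W=\sum_{t>L}\delta^{t-1}\big(u_i(a_{it},y_t)-f_t\big).$$
Up to a constant independent of her strategy, $\mathbb EN_i$ equals $\mathbb E(W-J)$ minus her expected discounted losses in the opening phase.

Let $Q_t(\mu)$ be the controller's value after the lottery of period $t$, with his choice still open if there is no audit. Backward induction shows that the expected remainder of $W$ is at most $J_t(\mu_t)$ before the lottery and at most $Q_t(\mu_t)$ after it. It is at most $Q_t(\mu_t)-\kappa/2$ if she disobeys at $t$. There are two cases in the induction step.

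- Outside an audit, any action of hers gives a choice available to the controller, and disobedience has a discounted cost of at least $\kappa/2$.
- In an audit, disobedience gains at most $1+H$ by (7), and has a discounted cost of at least $\kappa/(2\eta)\ge H+2$.

Compliance from $t$ on yields a linear function of her belief that equals $Q_t(\hat\mu_t)$ at $\hat\mu_t$. Suppose that her first disobedience occurs at $t>L$. Then $\|\mu_t-\hat\mu_t\|_1\le C_0\theta^L$, so compliance would yield at least $Q_t(\mu_t)-O(T\theta^L)$. For $\delta$ close to 1, this is better than disobeying.

Suppose instead that her first disobedience occurs in the opening phase. At date $L+1$, her conditional expectation of $W-J$ is at most $J_{L+1}(\mu_{L+1})-J\le H$. Under compliance it would be at least $-O(T\theta^L)$. Her discounted loss in the opening phase is at least $(L-1)/2$, which eventually exceeds $H+2$. This completes the proof of (10).

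**Step 5: making the scheme exact.** For $\omega\in\Omega$, let $\Delta_i(\omega)=\mathbb E_{\omega,\sigma}N_i+\beta_i(\omega)$. By Lemmas 2.7 and 3.2, together with (3) and (4),
$$\Delta_i(\omega)=-\sum_{t>L}\delta^{t-1}(\bar P^{t-1}b_{x_i})(\omega)+\varsigma\lambda_i\,\mathbb E_{\omega,\sigma}(\Gamma-J)=O(T\theta^L).$$
We remove this error using the usual dimension argument for probabilistic automata.

Let $\mathcal E_k\subseteq\mathbb R^\Omega$ be the span of the vectors $M_{a_1,y_1}\cdots M_{a_k,y_k}\mathbf 1$. These spaces increase with $k$, because $\sum_yM_{a,y}\mathbf 1=\mathbf 1$. Also, $\mathcal E_{k+1}$ is spanned by the sets $M_{a,y}\mathcal E_k$. The sequence is therefore constant from $k=|\Omega|$ on.

Under any profile, the expectation of a function of finitely many lotteries, actions and signals belongs to $\mathcal E_{|\Omega|}$ as a function of the initial state. Both $\mathbb E_{\omega,\sigma}N_i$ and $\beta_i(\omega)$ are such expectations. Hence $\Delta_i\in\mathcal E_{|\Omega|}$.

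Now let $\psi$ range over functions of the first $|\Omega|$ audit draws and signals. The linear map $\psi\mapsto(\mathbb E_{\omega,\sigma}\psi)_\omega$ is onto $\mathcal E_{|\Omega|}$ and does not depend on $\delta$. So there is $\psi_i$ with $\mathbb E_{\omega,\sigma}\psi_i=\Delta_i(\omega)$ and $\|\psi_i\|_\infty=O(T\theta^L)$.

Replace $X_i$ by $X_i+\psi_i$. The equality in (1) now holds. A deviation changes $\mathbb E\psi_i$ by at most $2\|\psi_i\|_\infty$ times the probability of disobedience in the opening phase. Thus (10) gives the inequality in (1) for $\delta$ close to 1. Finally, $(1-\delta)/(1-\delta^T)=(1+o(1))/T$, so the bounds on $\bar X$ follow from Step 3 and (9). ∎

### B.3 Proof of Proposition 3.3 in setting (c)

Assumption 2.3 holds, so Section B.2 covers every direction other than $-e_1$ and $-e_2$. Let $\lambda=-e_i$, and let $j$ be the opponent. We keep the opening phase and use no audits afterwards.

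In the main phase, $j$ repeats an unrestricted $\ell$-period plan from Lemma 2.2(2). Player $i$ is asked to follow a pure best response for the discounted main-phase payoff, computed with prior $\hat\mu_{L+1}$. Her requested actions $\tilde a_{it}$ are functions of the public history. Let $J_{L+1}(\mu)$ be her best-response value from prior $\mu$, and define $\Gamma$ and $J$ as before. Inequality (6) holds, and the proof of (7) applies at the beginnings of cycles.

By Assumption 2.5, there are functions $\chi_j$ and $\phi_{\tilde a_i}$ on $Y$ such that, for all $(\omega,a)$,
$$q(\omega,a)\chi_j=q(\omega,a)\,u_j(a_j,\cdot),\qquad q(\omega,a)\phi_{\tilde a_i}=\mathbf 1\{a_i\ne\tilde a_i\}.$$
In the main phase, charge $z_{jt}=\chi_j(y_t)$ and $z_{it}=u_i(\tilde a_{it},y_t)+\kappa\phi_{\tilde a_{it}}(y_t)$. Choose $\kappa>0$ so that all these fees are at most $\varepsilon$ in absolute value. Define $X$ by (8). Then $\|X\|=O(T)$ and (9) holds.

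Player $j$'s expected net payoff in the main phase is zero whatever he does, so (10) holds for him.

Player $i$ pays an expected discounted fee of at least $\kappa/2$ for each act of disobedience in the main phase, and zero when she complies. Suppose that she complied in the opening phase. By (4), her true belief at date $L+1$ is within a factor $e^{\pm C_0\theta^L}$ of $\hat\mu_{L+1}$. Conditional on any later private history, and under any continuation strategy, the laws of play induced by these two priors are within a factor $e^{\pm2C_0\theta^L}$.

Her requested strategy is optimal under $\hat\mu_{L+1}$. From the first disobedience on, she therefore gains at most $O(T\theta^L)$ in stage payoffs, which is eventually less than $\kappa/2$. Disobedience in the opening phase gains at most $H+O(T\theta^L)$ and loses at least $(L-1)/2$. Thus (10) holds for her too.

Step 5 now applies, with zero baselines in the main phase. ∎

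## C Proofs from Section 4

**Proof of Theorem 4.1.** An equilibrium payoff in the class is feasible and gives each player at least $m_i^\delta$. By Lemma 2.2, all limit points of such payoffs lie in $V^\star$.

Conversely, suppose that $B(v,4r)\subseteq V^\star$. Then $h(\lambda)\ge\lambda\cdot v+4r$ for every unit $\lambda$. Proposition 3.3 with $\varepsilon=r$ gives, for $\delta$ close to 1, a scheme with
$$\lambda\cdot(\bar X-v)\ge3r,\qquad\|\bar X-v\|\le C_\lambda.$$
The same scheme satisfies $\lambda'\cdot(\bar X-v)\ge2r$ whenever $\|\lambda'-\lambda\|<r/C_\lambda$. These neighborhoods do not depend on $\delta$, and finitely many of them cover the unit sphere.

Since $\delta^{-T}\to1$, Lemma 3.1 applies for $\delta$ close to 1. Moreover, $\|\xi\|=O(L/T)\to0$. Hence $B(v,r/2)\subseteq E(\delta)$ for all $\delta$ close to 1.

A compact subset of the interior of $V^\star$ is covered by finitely many such balls. Hausdorff convergence follows because $V^\star$ is compact and is the closure of its interior. ∎

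**Proof of Proposition 4.2.** Let $\Omega=\{0,1\}$ and $\epsilon=10^{-3}$. Player 1 chooses two bits $(a_0,a_1)$, and player 2 chooses a bit $a_2$. The signal is a triple of bits $(y_0,y_1,y_2)$. For $i=1,2$, the bit $y_i$ equals $a_i$ with probability $3/4$, with errors independent of everything else. The remaining variables satisfy
$$\mathbb P(y_0=0\mid\omega,a)=\frac12+\frac{(1-a_0)(\omega+\epsilon)}{100},\qquad\mathbb P(y_0,\omega'=1\mid\omega,a)=\frac12\Big(\epsilon+\frac{\omega+a_0}8\Big),$$
the latter for both values of $y_0$. Full support holds. At every belief, the matrix of signal laws is a tensor product of three invertible $2\times2$ matrices.

Let $u_1=a_0+4y_2$ and $u_2=a_2+4y_1$. The expected payoffs are $a_0+1+2a_2$ and $a_2+1+2a_1$ in both states. Both minmax values equal 2 in every class, and $V^\star$ contains $(3,4)$, $(4,4)$ and $(3,2)$.

Suppose that a Nash equilibrium has payoff within $0.01$ of $(3,4)$ in each coordinate. The expected discounted frequency of $a_2=1$ is then at least $0.99$, so that of $a_0=1$ is at most $0.03$. We construct a profitable deviation for player 1.

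*The deviation.* She runs her equilibrium strategy on virtual actions $\tilde a_t$ in place of $a_0$, and plays $a_1$ as that strategy dictates. Let $\mu_t$ be the probability of $\omega_t=1$ computed as if the virtual actions had been played. Let $\mu_t+\Delta_t$ be its true probability given the virtual actions and the public history.

If $\tilde a_t=1$, she plays $a_0=1$, and we set $x_t=0$. If $\tilde a_t=0$, she plays $a_0=1$ with probability $x_t$. At the first date $t_0$ with $\tilde a_{t_0}=0$, she takes $x_{t_0}=0.01$. At later dates with $\tilde a_t=0$, she takes
$$x_t=\frac{\Delta_t}{\mu_t+\Delta_t+\epsilon}.$$

*Its effect on signals.* If the belief is $\mu$ and $a_0=1$ is played with probability $x$, the posterior after $y_0$ is
$$\frac{\epsilon+(\mu+x)/8}{1\pm(1-x)(\mu+\epsilon)/50}.\tag{12}$$
For both signs, the derivative in $x$ is at least $1/9$. Thus $\Delta_{t_0+1}\ge1/900$.

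After $t_0$, the choice of $x_t$ makes the conditional law of $y_0$ exactly the equilibrium one. The denominators in (12) then agree for the true and virtual beliefs, and
$$\Delta_{t+1}\ge(\Delta_t+x_t)/9.$$
Only the conditional law of one signal has changed. The joint law of virtual actions, other actions and public history is therefore within total variation $0.01$ of its equilibrium law. Her payoff, evaluated at the virtual actions, falls by at most $0.05$. Her actual payoff exceeds this virtual payoff by the expected discounted average of $x_t$.

*Its gain.* Call $t\ge4$ *good* if $\tilde a_{t-3}=\dots=\tilde a_t=0$, and call all other dates *bad*. The expected discounted frequency of bad dates is at most $4(0.03+0.01)+o(1)=0.16+o(1)$. At a good date, three applications of (12) with $x=0$ give $\mu_t+\epsilon\le1/200$.

For $t>t_0$, let $\Phi_t=\log_9\min\{\Delta_t,1/18\}$.

- At a bad date, $\Phi$ falls by at most 1.
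- At a good date with $x_t\ge1/2$, we have $\Delta_{t+1}\ge1/18$, so $\Phi$ does not fall.
- At a good date with $x_t<1/2$, we have $\Delta_t<1/200$ and $x_t\ge100\Delta_t$, so $\Phi$ rises by at least 1.

The total rise of $\Phi$ is at most $\log_950<2$. Up to any date, the number of good dates with $x_t<1/2$ therefore exceeds the number of bad dates by at most 2. By Abel summation, the expected discounted frequency of dates with $x_t\ge1/2$ is at least $1-2(0.16)-o(1)$.

The deviation thus gains at least $0.34-0.05-o(1)$, which is positive for $\delta$ close to 1. This contradicts equilibrium. ∎
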